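\documentclass[12pt]{amsart}
\usepackage{latexsym, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ord}{ord}

\title[Algebraic submanifolds of finite type]
{Algebraic hypersurfaces of finite type and spherical surfaces of 2-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 1987, Chen conjectured that the round sphere is the only closed surface of finite type in Euclidean 3-space, and he later extended the conjecture to hypersurfaces. Even among algebraic hypersurfaces, it has been verified only for special families, such as quadrics and cyclides. The obstacle is that the order of the equation grows with the type. We therefore test the equation at complex points at infinity, where its leading part is an ordinary differential operator. We show that a nonsingular real projective hypersurface of any dimension and degree, whose affine part is of finite type, is minimal or a round sphere. We also prove the conjecture for every closed hypersurface on which a polynomial with definite leading form vanishes. The general conjecture remains open. In higher codimension, we settle two existence problems of Chen by constructing a real projective plane of 2-type which lies fully in $\mathbb{S}^{12}$ and is not mass-symmetric.
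\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A connected submanifold $x:M^n\rightarrow\mathbb{E}^N$ is of {\em finite type}, or more precisely of {\em $k$-type}, if
\begin{equation}\label{type}
x=c+x_1+\cdots+x_k,\qquad \Delta x_i=-\lambda_ix_i,
\end{equation}
where $c$ is a constant vector, the maps $x_i$ are non-constant, the real numbers $\lambda_i$ are distinct, and $\Delta$ is the (non-positive) Laplace operator of $M$ \cite{Chen1984}.
The type is {\em non-null} if no $\lambda_i$ is zero. This is always the case when $M$ is closed.
By Takahashi's theorem \cite{Takahashi1966}, the submanifolds of 1-type are the minimal submanifolds of $\mathbb{E}^N$ and of its hyperspheres.

Submanifolds of finite type are plentiful in high codimension, but very few hypersurfaces are known.
Chen conjectured that round spheres are the only closed hypersurfaces of finite type. He also conjectured that a surface of finite type in $\mathbb{E}^3$ is minimal, or an open part of a sphere or of a circular cylinder (cf. \cite{Chen1987}, \cite{Chen1991}, see also the surveys \cite{Chen1996}, \cite{Chen2014}).

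These conjectures have been checked for a number of explicit families.
Chen treated tubes \cite{Chen1987}, and Garay treated cones \cite{Garay1988}.
Chen, Dillen, Verstraelen, and Vrancken treated ruled surfaces \cite{CDVV1990}.
Among algebraic hypersurfaces, the answer is known for quadrics \cite{CD1990,CDS1992}, for the compact cyclides of Dupin \cite{DDV1993}, and for polynomial translation hypersurfaces \cite{DVVZ1995}.
Recently, the companion conjecture on the equation $\Delta^2x=0$ was proved for hypersurfaces by Fu, Hong, and Yang \cite{FHY2026} and by Wang \cite{Wang2026}. On the other hand, Fu, Luo, and Yang found non-minimal hypersurfaces with $\Delta^kx=0$ for $k\geq3$ \cite{FLY2026}.
For finite type, we know of no result which covers general hypersurfaces of arbitrary degree.

The difficulty is visible in the equation itself. Set $P(T)=\prod_{i=1}^k(T+\lambda_i)$. Then \eqref{type} gives
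\begin{equation}\label{P}
P(\Delta)(x-c)=0.
\end{equation}
This equation has order $2k$, and $k$ is arbitrary. Hence one has to control all the iterates $\Delta^jx$, and the works on explicit families do so by means of a formula for the hypersurface.
In this paper, we control them without such a formula.

A real polynomial $F$ is called {\em projectively nonsingular} if the gradient of its homogenization is nonzero at every nonzero real zero. No condition is imposed at non-real points.

\begin{theorem}\label{main}
Let $F$ be a projectively nonsingular real polynomial on $\mathbb{E}^{n+1}$ $(n\geq2)$, and let $M$ be a connected open subset of $\{F=0\}$.
If $M$ is of finite type, then $M$ is minimal or an open part of a round sphere.
\end{theorem}

The {\em leading form} of a polynomial is its homogeneous part of highest degree. It is {\em definite} if its only real zero is the origin. In the next theorem, the zero set may have arbitrary singularities.

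\begin{theorem}\label{sub}
Let $x:M^n\rightarrow\mathbb{E}^{n+1}$ $(n\geq2)$ be a connected hypersurface of non-null finite type, for example a closed hypersurface of finite type.
If $x(M)$ lies in the zero set of a real polynomial with definite leading form, then $x(M)$ is contained in a round sphere.
\end{theorem}

We obtain the following extensions of the results of \cite{DDV1993} and \cite{DVVZ1995}.

\begin{corollary}\label{ciso}
Let $M\subset\mathbb{E}^{n+1}$ $(n\geq2)$ be the image of a closed connected isoparametric hypersurface of $\mathbb{S}^{n+1}$ under stereographic projection from a point not on it. If $M$ is of finite type, then it is a round sphere.
\end{corollary}

\begin{corollary}\label{cgraph}
If the graph of a real rational function over a domain in $\mathbb{E}^n$ is of finite type, then it is minimal.
\end{corollary}

\begin{remark}
These results do not prove Chen's conjectures in full. They say nothing about non-algebraic hypersurfaces. They also leave open certain algebraic hypersurfaces with a real singular point at infinity, such as those having the same leading form as a circular cylinder.
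\end{remark}

We next consider surfaces of 2-type in the unit sphere. A closed submanifold of the unit sphere is {\em mass-symmetric} if its center of mass $c$ is the origin. It lies {\em fully} in the sphere if it is contained in no affine hyperplane.
Hasanis and Vlachos showed that closed spherical hypersurfaces of 2-type are mass-symmetric \cite{HV1991}.
Mass-symmetric surfaces of 2-type were studied by Barros and Chen \cite{BC1987}, and those of constant curvature by Miyata \cite{Miyata1988}.
Kotani showed that a mass-symmetric 2-sphere of 2-type is a direct sum of two minimal immersions \cite{Kotani1990}. Such a sum lies fully in a sphere of odd dimension.

Chen asked whether a surface of 2-type can lie fully in a sphere of even dimension. He also asked whether there are spherical surfaces of 2-type which are not mass-symmetric (cf. \cite{Chen1991}, \cite{Chen1996}, \cite{Chen2014}). To the best of our knowledge, both problems have remained open. One example answers both.

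\begin{theorem}\label{example}
The real projective plane of constant curvature $\frac14$ has an isometric embedding of 2-type which lies fully in the unit sphere $\mathbb{S}^{12}$ and is not mass-symmetric. Its mean curvature is not constant.
\end{theorem}

We do not decide whether such a surface exists in $\mathbb{S}^4$.

Our method has some resemblance to the work of Maeta on pseudo-umbilical biminimal submanifolds \cite{Maeta2026}.
He obtains a warped product metric and reduces the equation to ODEs and polynomial relations. He then tests these relations at a boundary value which lies outside the geometric range.
In our setting, the boundary consists of the complex points at infinity. There the metric is asymptotically a cone or a warped product, and the leading part of \eqref{P} is a polynomial in an ordinary differential operator of Euler type.
This shows that $M$ is minimal, or that $|x-c|^2$ has no pole and is therefore constant.
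The idea of following the growth of $\Delta^jx$ goes back to \cite{CD1990} and \cite{CDVV1990}.
For Theorem \ref{example}, we start from a warped product and solve the resulting polynomial relations. As in do Carmo and Wallach \cite{dCW1971}, they are linear in the Gram matrix of the coordinate functions.

\section{Preliminaries}

We extend the Euclidean inner product $\langle\ ,\ \rangle$ complex bilinearly to $\mathbb{C}^{n+1}$, and we write $|\ |$ for the Hermitian norm.

In Sections 2--4, $M$ is a hypersurface satisfying \eqref{type}, and $G$ is a real polynomial which is irreducible over $\mathbb{R}$ and has leading form $G_d$.
We assume that there is a nonempty embedded open piece $M_0$ of $M$ on which $G=0$ and $\nabla G\neq0$.
Then $G$ is irreducible over $\mathbb{C}$. Otherwise it would be a constant multiple of a product $G_1\overline{G_1}$, and its gradient would vanish at every real zero.
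Hence
\[
S=\{x\in\mathbb{C}^{n+1}\mid G(x)=0\}
\]
is irreducible, and $M_0$ is Zariski dense in $S$.

The holomorphic metric $g=\langle dx,dx\rangle$ is nondegenerate on a Zariski open subset of $S$. If $D_i$ are the coordinate vector fields of a local chart, its Laplace operator is
\begin{equation}\label{lap}
\Delta f=\sum_{i,j}\Big\{D_i(g^{ij}D_jf)+\frac{D_i\det g}{2\det g}\,g^{ij}D_jf\Big\}.
\end{equation}

\begin{lemma}
The maps $x_i$ extend from $M_0$ to rational maps on $S$, and \eqref{type} and \eqref{P} hold on $S$.
\end{lemma}

\begin{proof}
Use $n$ of the linear coordinates as a chart. The coefficients of \eqref{lap} are then rational, so $\Delta$ preserves the field of rational functions on $S$. On $M_0$ we have
\begin{equation}\label{proj}
x_i=\prod_{j\neq i}\frac{\Delta+\lambda_j}{\lambda_j-\lambda_i}\,(x-c).
\end{equation}
Thus $x_i$ is rational. The identities extend to $S$ by Zariski density.
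\end{proof}

\begin{definition}
An {\em end} of $S$ is a holomorphic map $x(t,\theta)\in S$ of generic rank $n$, which has at most a pole along $t=0$. Here $0<|t|<\varepsilon$, and $\theta=(\theta^1,\cdots,\theta^{n-1})$ ranges over a domain in $\mathbb{C}^{n-1}$.
\end{definition}

On an end, a nonzero rational function $f$ becomes a nonzero Laurent series in $t$, with coefficients meromorphic in $\theta$. We denote its order by $\ord f$, and set $\ord 0=\infty$. The vector fields
\[
D_0=t\partial_t,\qquad D_a=\partial_{\theta^a}\quad(a=1,\cdots,n-1)
\]
do not decrease the order. We take $g_{ij}$ and $g^{ij}$ with respect to them.

\begin{lemma}\label{lsmall}
If $\ord g^{ij}>0$ for all $i,j$ on some end, then $x_i=0$ on $S$ whenever $\lambda_i\neq0$. In particular, $M_0$ is minimal.
\end{lemma}

\begin{proof}
By \eqref{lap}, $\ord\Delta f>\ord f$ for every $f\neq0$. Hence $\Delta f=-\lambda f$ with $\lambda\neq0$ implies $f=0$. We apply this to the coordinates of $x_i$.
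\end{proof}

The next lemma is a convenient real form of this criterion.

\begin{lemma}\label{lreal}
Suppose that an end takes real values for real $(t,\theta)$, and that its domain contains such points. Let $y$ be its orthogonal projection to a real hyperplane. Suppose that
\[
y=t^{-\ell}\{b(\theta)+O(t)\},\qquad \ell\geq1,
\]
where $b,D_1b,\cdots,D_{n-1}b$ are linearly independent. Then $M_0$ is minimal.
\end{lemma}

\begin{proof}
For real $(t,\theta)$ with $t$ small, we have $g\geq\langle dy,dy\rangle>0$. The inverse matrix of $\langle dy,dy\rangle$ is $O(t^{2\ell})$. Hence $g^{ij}=O(t^{2\ell})$, and Lemma \ref{lsmall} applies.
\end{proof}

Ends also arise from the factors of $G_d$. Let $\widetilde S$ be the normalization of the projective closure of $S$.
It is smooth in codimension one, and it is finite over the projective closure.
Hence every prime divisor $Y\subset\widetilde S$ at infinity maps onto the projective hypersurface defined by an irreducible factor $\Gamma$ of $G_d$. Every factor occurs in this way.
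Near a general point of $Y$, we can choose coordinates $(t,\theta)$ with $Y=\{t=0\}$ and
\begin{equation}\label{end}
x=t^{-\ell}\{b(\theta)+O(t)\},\qquad \ell\geq1.
\end{equation}
Here $b,D_1b,\cdots,D_{n-1}b$ form a basis of the tangent space of the cone $\{\Gamma=0\}$ at $b$.

\section{ODEs at infinity for hypersurfaces of finite type}

In this section, we assume that $n\geq2$, that the type is non-null, and that $G_d$ is a constant multiple of a power of $\langle x,x\rangle$.
A translation does not change $G_d$, so we may take $c=0$.

Choose complex linear coordinates $(v,y_1,\cdots,y_{n-1},u)$ such that
\[
\langle x,x\rangle=2uv+\sum_ay_a^2.
\]
Set
\[
\theta^a=\frac{y_a}{v},\qquad w=\frac{\langle x,x\rangle}{2v},\qquad
\nu=\Big(1,\theta,-\frac12\sum_a(\theta^a)^2\Big),\qquad e=(0,0,1).
\]
We write $\partial_a=\partial_{\theta^a}$, $\nu_a=\partial_a\nu$, and $w_a=\partial_aw$. Then
\begin{equation}\label{frame}
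x=v\nu+we,\qquad \partial_b\nu_a=-\delta_{ab}e.
\end{equation}
The only nonzero products among $\nu,\nu_a,e$ are $\langle\nu,e\rangle=1$ and $\langle\nu_a,\nu_a\rangle=1$.

Fix a prime divisor $Y\subset\widetilde S$ at infinity. It maps onto the quadric $\langle x,x\rangle=0$, on which the $\theta^a$ are local coordinates. Hence, near a general point of $Y$, we can use $(t,\theta)$ as coordinates with $v=t^{-\ell}$. Set
\[
\deg f=-\frac{\ord f}{\ell},
\]
so that $\deg v=1$. Since $\langle x,x\rangle/v^2$ vanishes on $Y$, we have
\begin{equation}\label{degw}
\deg w<1.
\end{equation}
We introduce
\[
D=v\partial_v,\qquad X_a=\frac1v\partial_a,\qquad Z=D-\sum_aw_aX_a,\qquad E=2vDw-\sum_aw_a^2.
\]

\begin{lemma}\label{lmetric}
We have $E\neq0$ and
\begin{equation}\label{Delta}
\Delta=\frac1E\Big\{Z^2+\Big(n-1-\frac{ZE}{2E}-\sum_aX_aw_a\Big)Z\Big\}
+\sum_a\Big\{X_a^2+\frac{X_aE}{2E}X_a\Big\}.
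\end{equation}
\end{lemma}

\begin{proof}
By \eqref{frame},
\[
g=2\,dv\,dw+v^2\sum_a(d\theta^a)^2
=E\Big(\frac{dv}{v}\Big)^2+\sum_a\Big(v\,d\theta^a+w_a\frac{dv}{v}\Big)^2.
\]
Since $g$ is generically nondegenerate, $E\neq0$. The frame dual to the 1-forms in the last expression is $\{Z,X_a\}$. Hence
\[
\nabla f=\frac{Zf}{E}Z+\sum_a(X_af)X_a.
\]
The volume form is $\sqrt E\,v^{n-1}\frac{dv}{v}\wedge d\theta^1\wedge\cdots\wedge d\theta^{n-1}$. Therefore
\[
{\rm div}\,Z=\frac{ZE}{2E}+n-1-\sum_aX_aw_a,\qquad {\rm div}\,X_a=\frac{X_aE}{2E}.
\]
Taking the divergence of $\nabla f$ gives \eqref{Delta}.
\end{proof}

Write
\[
E=E_0(\theta)v^{2\beta}+\text{terms of lower degree},\qquad E_0\neq0.
\]
By \eqref{degw}, $\beta<1$. The next lemma says that $\Delta$ acts on leading terms as the Euler operator $E_0^{-1}v^{-2\beta}D(D+n-1-\beta)$. For fixed $\theta$, this is the radial Laplace operator of the warped product $E_0v^{2\beta-2}dv^2+v^2\sum_a(d\theta^a)^2$.

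\begin{lemma}\label{leuler}
If $f=f_0(\theta)v^\alpha+$ terms of lower degree, then
\[
\Delta f=\frac{\alpha(\alpha+n-1-\beta)}{E_0}f_0\,v^{\alpha-2\beta}+\text{terms of degree less than }\alpha-2\beta.
\]
\end{lemma}

\begin{proof}
The operator $X_a$ decreases the degree by at least one. By \eqref{degw}, $w_aX_a$ decreases the degree strictly. Hence $Z$ acts on leading terms as $D$. Moreover, $ZE/E-2\beta$ and $X_aw_a$ have negative degree. The last sum in \eqref{Delta} contributes terms of degree at most $\alpha-2$, and $\alpha-2<\alpha-2\beta$.
\end{proof}

\begin{lemma}\label{lbeta}
We have $\beta=0$, $\deg w\leq0$, and $\deg Dw\leq-1$.
\end{lemma}

\begin{proof}
Assume that $\beta>0$. By Lemma \ref{leuler}, $\Delta$ decreases the degree strictly. Since no $\lambda_i$ is zero, every $x_i$ vanishes. Then $x=0$ on $S$, which is impossible.

Assume that $\beta<0$. For $\alpha\geq1$, we have $\alpha(\alpha+n-1-\beta)>0$. By Lemma \ref{leuler} and induction,
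\[
\deg\Delta^jv=1-2j\beta\qquad(j\geq0).
\]
These degrees are distinct, so $P(\Delta)v\neq0$. Since $v$ is a linear coordinate of $x$, this contradicts \eqref{P}. Thus $\beta=0$.

Assume that $p=\deg w>0$. Then $2vDw$ has degree $p+1$, whereas $\sum_aw_a^2$ has degree at most $2p<p+1$. Hence $2\beta=p+1>0$, a contradiction. Therefore $\deg w\leq0$. Finally,
\[
Dw=\frac{1}{2v}\Big(E+\sum_aw_a^2\Big)
\]
has degree at most $-1$.
\end{proof}

\begin{proposition}\label{psphere}
Under the assumptions of this section, $|x-c|^2$ is constant on $M_0$.
\end{proposition}

\begin{proof}
Consider the following space of vector-valued Laurent series:
\[
\mathcal{W}=\Big\{A\nu+\sum_aB_a\nu_a+Ce\ \Big|\ \deg A\leq1,\ \deg B_a\leq0,\ \deg C\leq-1\Big\}.
\]
It is preserved by $D$ and by multiplication by functions of non-positive degree. It is also preserved by $X_a$, because
\[
X_a\nu=\frac1v\nu_a,\qquad X_a\nu_b=-\frac{\delta_{ab}}{v}e,\qquad X_ae=0.
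\]
By Lemma \ref{lbeta}, the coefficients of $Z$ and all the coefficients in \eqref{Delta} have non-positive degree. Hence $\Delta\mathcal{W}\subset\mathcal{W}$. By the same lemma,
\[
Dx=v\nu+(Dw)e\in\mathcal{W},\qquad X_ax=\nu_a+\frac{w_a}{v}e\in\mathcal{W}.
\]
Since \eqref{Delta} has no term of order zero, $\Delta x\in\mathcal{W}$. Thus $\Delta^jx\in\mathcal{W}$ for every $j\geq1$.

Now \eqref{P} and $P(0)\neq0$ give $x\in\mathcal{W}$. By \eqref{frame}, this means that $\deg w\leq-1$. Therefore $\langle x,x\rangle=2vw$ has no pole along $Y$.

The divisor $Y$ was an arbitrary prime divisor at infinity, and a polynomial has no other poles. A rational function without polar divisors on the irreducible normal projective variety $\widetilde S$ is constant.
\end{proof}

\section{Leading forms}

It remains to study the other factors of $G_d$.

\begin{definition}
An irreducible homogeneous polynomial $\Gamma$ on $\mathbb{C}^{n+1}$ is {\em isotropic} if $\langle\nabla\Gamma,\nabla\Gamma\rangle$ vanishes on $\{\Gamma=0\}$.
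\end{definition}

For example, $\langle x,x\rangle$ is isotropic, and so is $\langle a,x\rangle$ when $a\neq0$ and $\langle a,a\rangle=0$.

\begin{proposition}\label{pcone}
If $G_d$ has an irreducible factor $\Gamma$ which is not isotropic, then $x_i=0$ on $S$ whenever $\lambda_i\neq0$. In particular, $M_0$ is minimal.
\end{proposition}

\begin{proof}
Take an end \eqref{end} belonging to $\Gamma$. Then
\[
D_0x=t^{-\ell}\{-\ell b+O(t)\},\qquad D_ax=t^{-\ell}\{D_ab+O(t)\}.
\]
The vectors $b,D_ab$ span the hyperplane orthogonal to $\nabla\Gamma(b)$. For general $\theta$, we have $\langle\nabla\Gamma,\nabla\Gamma\rangle(b)\neq0$, so this hyperplane is nondegenerate. Hence $t^{2\ell}(g_{ij})$ tends to an invertible matrix as $t\rightarrow0$. Thus $\ord g^{ij}\geq2\ell$, and Lemma \ref{lsmall} applies.
\end{proof}

The following lemma lets us recognize such factors from real data.

\begin{lemma}\label{liso}
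Let $n\geq2$, and let $\Gamma$ be an irreducible homogeneous polynomial whose only real zero is the origin. If $\Gamma$ is isotropic, then it is a constant multiple of $\langle x,x\rangle$.
\end{lemma}

\begin{proof}
Assume that $\Gamma$ is not a multiple of $\langle x,x\rangle$. Set $\mathcal{C}=\{\Gamma=0\}$ and
\[
m=\max_{x\in\mathcal{C}\setminus\{0\}}\frac{|\langle x,x\rangle|}{|x|^2}.
\]
Since $\langle x,x\rangle$ is irreducible, $m>0$. The quotient equals $1$ only at complex multiples of real vectors, so $m<1$.

Choose a maximum point $p$ with $\langle p,p\rangle=1$. Then $|p|^2=1/m$. The function
\[
\Phi(x)=m^2|x|^4-|\langle x,x\rangle|^2
\]
is non-negative on $\mathcal{C}$ and vanishes at $p$. Its differential at $p$ is
\[
d\Phi_p(\xi)=4\,{\rm Re}\,\langle a,\xi\rangle,\qquad a=m\bar p-p.
\]
We note that
\begin{equation}\label{aa}
\langle a,a\rangle=m^2-1\neq0.
\end{equation}

The set of limits of secants of $\mathcal{C}$ at $p$ coincides with the zero set of the lowest homogeneous term of $\Gamma(p+\xi)$ (cf. \cite{Whitney1965}).
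This set lies in the half-space ${\rm Re}\,\langle a,\xi\rangle\geq0$ and is invariant under complex scalars. Hence it lies in $a^\perp$, and the lowest term is a constant multiple of a power of $\langle a,\xi\rangle$.

Write $\xi=sa+\eta$ with $\eta\in a^\perp$. By the Weierstrass preparation theorem, $\mathcal{C}$ is given near $p$ by a monic polynomial in $s$, whose roots are $o(|\eta|)$. Its discriminant is not identically zero, because $\Gamma$ is irreducible.
Choose $\eta_0$ at which the lowest homogeneous term of the discriminant is nonzero.
There is $\delta>0$ such that, for all small $\varepsilon>0$, the discriminant has no zero on the ball $|\eta-\varepsilon\eta_0|<\delta\varepsilon$.

On this ball, each root is simple, holomorphic, and $o(\varepsilon)$. By Cauchy's estimate, its differential at $\varepsilon\eta_0$ tends to zero as $\varepsilon\rightarrow0$.
We thus obtain points of $\mathcal{C}$ at which $\nabla\Gamma\neq0$ and the direction of $\nabla\Gamma$ tends to that of $a$. By \eqref{aa}, $\Gamma$ is not isotropic.
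\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sub}}

We begin with Theorem \ref{sub}, which is used in the proof of Theorem \ref{main}.

\subsection{The case of a definite leading form}

\begin{proof}[Proof of Theorem \ref{sub}]
Let $F$ be the given polynomial. Every nonempty open subset of $M$ contains a smaller one on which some real irreducible factor $G$ of $F$ vanishes.
The set $\{G=0,\ \nabla G=0\}$ has dimension less than $n$. Hence the open pieces $M_0$ as in Section 2, taken for all factors $G$, cover a dense subset of $M$.

Fix such a pair $(G,M_0)$. Since $G_d$ divides the leading form of $F$, it has no nonzero real zero.
Assume that $G_d$ has an irreducible factor other than $\langle x,x\rangle$. By Lemma \ref{liso}, this factor is not isotropic. Since no $\lambda_i$ is zero, Proposition \ref{pcone} gives $x=c$ on $M_0$, which is impossible.

Thus $G_d$ is a constant multiple of a power of $\langle x,x\rangle$. By Proposition \ref{psphere}, $|x-c|^2$ is constant on $M_0$.
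Therefore the differential of $|x-c|^2$ vanishes on a dense subset of $M$. Since $M$ is connected, $|x-c|^2$ is constant.
\end{proof}

\subsection{The case of a real point at infinity}

\begin{proposition}\label{pinf}
In the setting of Section 2, suppose that the projective closure of $S$ has a nonsingular real point at infinity. Then $M_0$ is minimal.
\end{proposition}

\begin{proof}
Let the point be represented by a real unit vector $p$, so that $G_d(p)=0$.

Assume that $\nabla G_d(p)\neq0$. This vector is real, so its square is nonzero. Hence the irreducible factor of $G_d$ vanishing at $p$ is not isotropic, and Proposition \ref{pcone} applies.

Assume that $\nabla G_d(p)=0$. After a rotation, we can write $x=(y,z)$ and $p=(0,1)$. In the chart $\xi=y/z$, $s=1/z$, the projective closure is given by
\[
G_d(\xi,1)+sG_{d-1}(\xi,1)+\cdots=0,
\]
where $G_{d-1}$ is the homogeneous part of degree $d-1$. Nonsingularity gives $G_{d-1}(p)\neq0$. Hence the closure is locally a graph $s=f(\xi)$, where $f$ is real analytic, $f(0)=0$, and $df(0)=0$. Since $G_d\neq0$, $f$ is not identically zero.

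Let $f_j$ be the lowest homogeneous term of $f$, so that $j\geq2$. Substituting $\xi=t(1,\theta)$ into $x=(\xi,1)/f(\xi)$, we obtain a real end with
\[
y=t^{1-j}\Big\{\frac{(1,\theta)}{f_j(1,\theta)}+O(t)\Big\}.
\]
Lemma \ref{lreal} completes the proof.
\end{proof}

\subsection{Final argument}

\begin{proof}[Proof of Theorem \ref{main}]
Since $F$ is projectively nonsingular, its real irreducible factors are projectively nonsingular and have disjoint real zero sets. Hence $M$ lies in the zero set of one factor $G$, and we can take $M_0=M$.

If $G_d$ has a nonzero real zero, then $M$ is minimal by Proposition \ref{pinf}.

Otherwise, the real zero set of $G$ is compact. Let $M'$ be its component containing $M$. It is a closed real analytic hypersurface.
Formula \eqref{proj} extends each $x_i$ to $M'$, where $\Delta x_i=-\lambda_ix_i$ holds by analyticity. Since $M'$ is closed and $x_i$ is not constant, $\lambda_i\neq0$.
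By Theorem \ref{sub}, $M$ is an open part of a round sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ciso}]
By M\"unzner's theorem \cite{Munzner1980}, a closed connected isoparametric hypersurface is the zero set in $\mathbb{S}^{n+1}$ of a real polynomial $f$, say of degree $j$.
We may assume that the center of projection is $q=(0,1)$. Then $f(q)\neq0$, and $M$ lies in the zero set of
\[
(1+|x|^2)^j\,f\Big(\frac{2x}{1+|x|^2},\frac{|x|^2-1}{1+|x|^2}\Big).
\]
The leading form of this polynomial is $f(q)|x|^{2j}$. Hence Theorem \ref{sub} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cgraph}]
The graph of a rational function $R$ lies in an irreducible hypersurface $S$. This hypersurface has the real end $x=(y,R(y))$ with $y=(1,\theta)/t$. We apply Lemma \ref{lreal}.
\end{proof}

\section{Proof of Theorem \ref{example}}

Write the points of the unit sphere $\mathbb{S}^2\subset\mathbb{R}\oplus\mathbb{C}$ as
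\[
(z,\zeta)=(\cos s,\ e^{i\phi}\sin s).
\]
Its metric is the warped product $g_0=ds^2+\sin^2s\,d\phi^2$. Define $x:\mathbb{S}^2\rightarrow\mathbb{R}\oplus\mathbb{C}^6=\mathbb{E}^{13}$ by
\begin{equation}\label{x}
x=\Big(\frac{z^4+6z^2-3}{4},\ \sqrt3\,z\zeta,\ z^3\zeta,\ \sqrt{\tfrac32}\,z^2\zeta^2,\ \frac{|\zeta|^2\zeta^2}{2},\ z\zeta^3,\ \frac{\sqrt3\,\zeta^4}{4}\Big).
\end{equation}

\subsection{The induced metric}

Each component of \eqref{x} has the form $r_j(s)e^{ik_j\phi}$ with $r_j$ real, and the frequencies $k_j$ are $0,1,1,2,2,3,4$. Hence
\[
|x|^2=\sum_jr_j^2,\qquad
|dx|^2=\Big(\sum_j(r_j')^2\Big)ds^2+\Big(\sum_jk_j^2r_j^2\Big)d\phi^2.
\]

\begin{lemma}
We have $|x|^2=1$ and $|dx|^2=4g_0$.
\end{lemma}

\begin{proof}
Set $w=z^2$, so that $|\zeta|^2=1-w$. First,
\begin{align*}
16\sum_jr_j^2&=(w^2+6w-3)^2+16(3w+w^3)(1-w)+24w^2(1-w)^2\\
&\qquad+16w(1-w)^3+7(1-w)^4\\
&=16.
\end{align*}
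Second,
\[
\frac{1}{1-w}\sum_jk_j^2r_j^2=3w+w^3+6w^2(1-w)+9w(1-w)^2+4(1-w)^3=4.
\]
Finally, the terms $(r_j')^2$ are as follows, where the fifth and seventh components are combined in the last line:
\begin{align*}
w(1-w)(w+3)^2&=9w-3w^2-5w^3-w^4,\\
3(2w-1)^2&=3-12w+12w^2,\\
w^2(4w-3)^2&=9w^2-24w^3+16w^4,\\
6w(1-w)(2w-1)^2&=6w-30w^2+48w^3-24w^4,\\
(1-w)^2(4w-1)^2&=1-10w+33w^2-40w^3+16w^4,\\
7w(1-w)^3&=7w-21w^2+21w^3-7w^4.
\end{align*}
Their sum is $4$.
\end{proof}

\subsection{Final argument}

The map $x$ is even, and the components $z\zeta$ and $|\zeta|^2\zeta^2$ determine $(z,\zeta)$ up to sign. Hence $x$ defines an isometric embedding into $\mathbb{S}^{12}$ of the real projective plane with the metric $4g_0$, which has curvature $\frac14$.

The coordinates of $x$ are even polynomials of degree at most four. Hence they are sums of spherical harmonics of degrees $0$, $2$, and $4$. The last two degrees both occur, since $z\zeta$ and $\zeta^4$ are harmonic polynomials.
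Thus $x$ is of 2-type, with
\[
\lambda_1=\frac{6}{4}=\frac32,\qquad\lambda_2=\frac{20}{4}=5.
\]

The thirteen real coordinates of $x$ and the constant function $1$ are linearly independent, as one sees by separating the frequencies in $\phi$. Hence $x$ lies fully in $\mathbb{S}^{12}$.
The mean values of $z^2$ and $z^4$ are $\frac13$ and $\frac15$. Therefore the center of mass is
\[
c=\Big(-\frac15,0,\cdots,0\Big)\neq0,
\]
and $x$ is not mass-symmetric.

Let ${\bf H}$ be the mean curvature vector in $\mathbb{S}^{12}$, so that $\Delta x=2{\bf H}-2x$. Since $\Delta x$ is normal, we have $\langle d\Delta x,dx\rangle=-|\Delta x|^2$. Applying $\Delta$ to $\langle\Delta x,x\rangle=-2$ then gives
\[
\langle\Delta^2x,x\rangle=|\Delta x|^2=4|{\bf H}|^2+4.
\]
Taking the inner product of \eqref{P} with $x$, we obtain
\[
4|{\bf H}|^2+4-13+\frac{15}{2}\big(1-\langle c,x\rangle\big)=0.
\]
Hence
\[
|{\bf H}|^2=\frac{3}{32}(1-z^2)(7+z^2),
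\]
which is not constant. This proves Theorem \ref{example}.

\begin{thebibliography}{99}

\bibitem{BC1987} M. Barros and B.-Y. Chen,
\textit{Stationary 2-type surfaces in a hypersphere},
J. Math. Soc. Japan {\bf 39} (1987), 627--648.

\bibitem{dCW1971} M. P. do Carmo and N. R. Wallach,
\textit{Minimal immersions of spheres into spheres},
Ann. of Math. (2) {\bf 93} (1971), 43--62.

\bibitem{Chen1984} B.-Y. Chen,
\textit{Total Mean Curvature and Submanifolds of Finite Type},
World Scientific, Singapore, 1984.

\bibitem{Chen1987} B.-Y. Chen,
\textit{Surfaces of finite type in Euclidean 3-space},
Bull. Soc. Math. Belg. S\'er. B {\bf 39} (1987), 243--254.

\bibitem{Chen1991} B.-Y. Chen,
\textit{Some open problems and conjectures on submanifolds of finite type},
Soochow J. Math. {\bf 17} (1991), 169--188.

\bibitem{Chen1996} B.-Y. Chen,
\textit{A report on submanifolds of finite type},
Soochow J. Math. {\bf 22} (1996), 117--337.

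\bibitem{Chen2014} B.-Y. Chen,
\textit{Some open problems and conjectures on submanifolds of finite type: recent development},
Tamkang J. Math. {\bf 45} (2014), 87--108.

\bibitem{CD1990} B.-Y. Chen and F. Dillen,
\textit{Quadrics of finite type},
J. Geom. {\bf 38} (1990), 16--22.

\bibitem{CDS1992} B.-Y. Chen, F. Dillen, and H. Z. Song,
\textit{Quadric hypersurfaces of finite type},
Colloq. Math. {\bf 63} (1992), 145--152.

\bibitem{CDVV1990} B.-Y. Chen, F. Dillen, L. Verstraelen, and L. Vrancken,
\textit{Ruled surfaces of finite type},
Bull. Austral. Math. Soc. {\bf 42} (1990), 447--453.

\bibitem{DDV1993} F. Defever, R. Deszcz, and L. Verstraelen,
\textit{The compact cyclides of Dupin and a conjecture by B.-Y. Chen},
J. Geom. {\bf 46} (1993), 33--38.

\bibitem{DVVZ1995} F. Dillen, L. Verstraelen, L. Vrancken, and G. Zafindratafa,
\textit{Classification of polynomial translation hypersurfaces of finite type},
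Results Math. {\bf 27} (1995), 244--249.

\bibitem{FHY2026} Y. Fu, M.-C. Hong, and D. Yang,
\textit{Biharmonic hypersurfaces in space forms},
arXiv:2610.04165.

\bibitem{FLY2026} Y. Fu, Y. Luo, and D. Yang,
\textit{Counterexamples to the $k$-harmonic conjecture},
arXiv:2611.29160.

\bibitem{Garay1988} O. J. Garay,
\textit{Finite type cones shaped on spherical submanifolds},
Proc. Amer. Math. Soc. {\bf 104} (1988), 868--870.

\bibitem{HV1991} T. Hasanis and T. Vlachos,
\textit{Spherical 2-type hypersurfaces},
J. Geom. {\bf 40} (1991), 82--94.

\bibitem{Kotani1990} M. Kotani,
\textit{A decomposition theorem of 2-type immersions},
Nagoya Math. J. {\bf 118} (1990), 55--64.

\bibitem{Maeta2026} S. Maeta,
\textit{Four-dimensional pseudo-umbilical biharmonic submanifolds in six-dimensional Riemannian manifolds of constant sectional curvature},
arXiv:2609.17136.

\bibitem{Miyata1988} Y. Miyata,
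\textit{2-type surfaces of constant curvature in $S^n$},
Tokyo J. Math. {\bf 11} (1988), 157--204.

\bibitem{Munzner1980} H. F. M\"unzner,
\textit{Isoparametrische Hyperfl\"achen in Sph\"aren},
Math. Ann. {\bf 251} (1980), 57--71.

\bibitem{Takahashi1966} T. Takahashi,
\textit{Minimal immersions of Riemannian manifolds},
J. Math. Soc. Japan {\bf 18} (1966), 380--385.

\bibitem{Wang2026} Z. Wang,
\textit{Minimality and nonlinear spectral rigidity of hypersurfaces in real space forms},
arXiv:2610.00214.

\bibitem{Whitney1965} H. Whitney,
\textit{Tangents to an analytic variety},
Ann. of Math. (2) {\bf 81} (1965), 496--549.

\end{thebibliography}

\end{document}
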